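\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Cav}{\mathsf C}
\newcommand{\Id}{{\rm Id}}
\newcommand{\dd}{\,{\rm d}}
\begin{document}
\title{Asymptotic analysis of a Neumann problem near an arbitrary contact set.\\ Application to collisions of solids of general shape in a perfect fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rigid solid approaches the wall of a cavity of $\R^d$, $d\geqslant2$, which contains a perfect fluid. Munnier and Ramdani found the behavior of its added mass for a symmetric planar solid with a power-like profile. We treat every Lipschitz solid, with no symmetry and no condition on the contact set. Up to bounded terms, the added mass is comparable to the energy of a degenerate elliptic problem posed on the wall. When it blows up and the solid is $C^1$, the two are asymptotically equivalent. For a convex solid moving vertically toward a flat bottom, we deduce that the impact velocity is nonzero if and only if $\int_0 A(t)w(t)^2t^{-2}\dd t<\infty$, where $A(t)$ and $w(t)$ are the measure and the width of the cross section at height $t$. We also prove that a solid which is free to translate and rotate hits the wall in finite time, if it is released close to it with a transversal velocity.
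\end{abstract}

\section{Introduction: setting, motivation and main results}

We study the Laplace Neumann problem in the region between a solid and the wall of a cavity, in the singular limit where the two touch.

The cavity $\Cav\subset\R^d$ ($d\geqslant2$) is a bounded connected open set with smooth boundary $\Sigma$ and \emph{inward} unit normal $\nu$. In its limit position, the solid occupies the closure $S_0\subset\overline\Cav$ of a connected Lipschitz domain. The \emph{contact set} $K:=S_0\cap\Sigma$ is only assumed to be nonempty. A rigid displacement $q$ is \emph{admissible} if $S_q:=q(S_0)\subset\Cav$. We put $\Omega_q:=\Cav\setminus S_q$ and $\Omega_0:=\Cav\setminus S_0$.

Let $\mathcal R$ be the finite dimensional space of rigid velocity fields, with any norm. For $q$ admissible and $\xi\in\mathcal R$, we consider
\begin{equation}\label{neumann}
-\Delta U=0\ \text{ in }\Omega_q,\qquad \partial_nU=\xi\cdot n\ \text{ on }\partial S_q,\qquad \partial_nU=0\ \text{ on }\Sigma,
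\end{equation}
where $n$ points out of $\Omega_q$. Our goal is to describe, as $q\to\Id$, the Dirichlet energy
$$E(q,\xi):=\int_{\Omega_q}|\nabla U|^2 .$$
The fields which lift the solid off the wall form the open convex cone
$$\mathcal R_+:=\{Y\in\mathcal R\,:\,Y\cdot\nu>0\text{ on }K\}.$$
A \emph{transversal approach} is a family, or a sequence, of displacements $q_\varepsilon=\Id+\varepsilon Y+o(\varepsilon)$, with $\varepsilon\to0^+$ and $Y\in\mathcal R_+$. The basic example is the translation by $\varepsilon e_d$ above a flat bottom.

\subsection{The collision problem behind the analysis}

Fill $\Omega_q$ with a perfect fluid of density $1$, in potential flow without circulation, and assume that there is no external force. If the velocity field of the solid is $\xi$, that is $q'=\xi\circ q$, then the fluid velocity is $\nabla U$. Twice the kinetic energy is the quadratic form
\begin{equation}\label{metric}
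M_q(\xi,\xi):=\int_{S_q}(\varrho\circ q^{-1})|\xi|^2+E(q,\xi),
\end{equation}
where the density $\varrho$ of the solid lies between two positive constants. Thus $E$ is the added mass. We consider two kinds of motion.
\begin{enumerate}
\item A \emph{free} solid obeys the Euler--Lagrange equations of $\frac12M$ (see \cite[Chapter VI]{Lamb}). Its motion continues until it touches $\Sigma$.
\item A \emph{guided} solid is only allowed to translate along a unit vector $e$. It occupies $S_0+\varepsilon(t)e$, a position assumed admissible for $0<\varepsilon\leqslant\varepsilon^*:=\varepsilon(0)$. If $m_s$ is its mass, $E_\varepsilon$ is the energy for $\xi=e$, and $\varepsilon'(0)<0$, then
\begin{equation}\label{ode}
\varepsilon'(t)=\varepsilon'(0)\sqrt{\frac{m_s+E_{\varepsilon^*}}{m_s+E_{\varepsilon(t)}}}.
\end{equation}
In the symmetric setting of \cite{MR}, the free solid moves in this way.
\end{enumerate}
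As in \cite{MR}, we speak of a \emph{real shock} when the wall is reached with nonzero velocity, of a \emph{smooth landing} when it is reached in finite time with zero velocity, and of an \emph{infinite time touchdown} when it is reached only as $t\to+\infty$.

Houot and Munnier \cite{HM} showed that a disk can undergo a real shock. Munnier and Ramdani \cite{MR} considered a symmetric planar solid with profile $\kappa|x_1|^{1+\alpha}$ above a flat bottom. They proved that $E_\varepsilon$ converges if $\alpha<2$, and they found its equivalent, of order $|\ln\varepsilon|$ or $\varepsilon^{3/(1+\alpha)-1}$, if $\alpha=2$ or $\alpha>2$. Hillairet, Seck and Sokhna \cite{HSS} computed the added mass of axisymmetric bodies above a plane by another method. Coutand \cite{Cou} proved contact in finite time for general symmetric planar solids falling under gravity, allowing a small vorticity. In these works, symmetry reduces the motion of the solid to a translation.

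\subsection{Back to the Neumann problem: a reduced problem on the wall}

Two difficulties appear for a general shape. There is no self-similar profile on which to build an ansatz, and the contact may cut the fluid into several pieces. We call \emph{chambers} the connected components of $\overline\Cav\setminus S_0$. We fix a small open neighborhood $\omega$ of $K$ in $\Sigma$ (any $\omega$ whose closure lies in the set $\omega_*$ of Lemma~\ref{lem:coord}) and put
$$V:=\{v\in H^1(\Sigma)\,:\,v\text{ is a.e.\ constant on }\mathcal O\cap(\Sigma\setminus\omega)\text{ for each chamber }\mathcal O\}.$$
For $x\in\Sigma$, let $H_q(x):=\dist(x,S_q)$. Gradients of functions defined on $\Sigma$ are tangential. The \emph{reduced energy} is
\begin{equation}\label{reduced}
T(q,\xi):=\sup_{v\in V}\Big\{2\int_\Sigma(\xi\cdot\nu)v-\int_\omega H_q|\nabla v|^2\Big\}.
\end{equation}
If there is one chamber and $\omega$ is Lipschitz, this is the energy of the solution to
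$$-\dv(H_q\nabla v)=\xi\cdot\nu\ \text{ in }\omega,\qquad v=0\ \text{ on }\partial\omega .$$
With the weight $H_0:=\dist(\cdot,S_0)$, formula \eqref{reduced} defines $T_0\in[0,+\infty]$. We write $a\asymp b$ when $a/b$ stays between two positive constants. Our main result is the following.

\begin{theorem}\label{th:main}
Let $(q_\varepsilon)$ be a transversal approach and $\xi\in\mathcal R$. Denote by $U_\varepsilon$, $E_\varepsilon$, $T_\varepsilon$ the corresponding solution and energies. As $\varepsilon\to0^+$, we have $1+E_\varepsilon\asymp1+T_\varepsilon$ and $E_\varepsilon=O(1/\varepsilon)$. Moreover:
\begin{enumerate}
\item If $T_0<\infty$, the problem in $\Omega_0$ has a finite energy solution $U_0$ such that $\nabla U_\varepsilon\to\nabla U_0$ in $L^2(\R^d)$, the gradients being extended by zero. In particular, $E_\varepsilon$ has a finite limit $E_0$.
\item If $T_0=\infty$, the problem in $\Omega_0$ has no finite energy solution and $E_\varepsilon\to+\infty$. If in addition $\partial S_0$ is $C^1$ near $K$, then
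$$E_\varepsilon\sim T_\varepsilon .$$
\end{enumerate}
\end{theorem}

The comparison and the equivalence in fact hold without transversality (Proposition~\ref{prop:comp}). In a simply connected planar cavity, the reduced problem can be solved. For $\xi=e_2$ and any $C^1$ solid, the blow up is given by
\begin{equation}\label{plane-intro}
E_\varepsilon\sim\min_{c\in\R}\int_\Sigma\frac{(x_1-c)^2}{\dist(x,S_{q_\varepsilon})}\dd s .
\end{equation}

In higher dimensions, the condition $T_0<\infty$ can be made explicit for all convex solids. For a bounded convex set $A\subset\R^{d-1}$, let $w(A)$ be the least width of a slab containing $A$, and put $P(A):=|A|\,w(A)^2$, with $P(\varnothing)=0$.

\begin{theorem}\label{th:convex}
Let $S_0$ be convex, and let $\Cav$ coincide with $\{x_d>0\}$ near $K$. Let $\sigma_t:=\{y\in\R^{d-1}:(y,t)\in S_0\}$. For the solid $S_0+\varepsilon e_d$ and $\xi=e_d$, we have
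\begin{equation}\label{wiener}
E_\varepsilon\asymp\int_0^\infty\frac{P(\sigma_t)}{(t+\varepsilon)^2}\dd t\qquad\text{as }\varepsilon\to0^+ .
\end{equation}
\end{theorem}

For the collision problem, these theorems give:

\begin{cor}\label{cor:guided}
A solid guided along $e\in\mathcal R_+$ reaches the wall in finite time. There is a real shock if $T_0<\infty$, and a smooth landing otherwise. In the setting of Theorem~\ref{th:convex}, there is a real shock if and only if $\int_0^\infty P(\sigma_t)t^{-2}\dd t<\infty$.
\end{cor}

Without symmetry, a free solid rotates and drifts, and conservation of energy does not prevent it from turning away from the wall. We show that it collides nevertheless.

\begin{theorem}\label{th:free}
Assume that $\mathcal R_+\neq\varnothing$.
\begin{enumerate}
\item Let $\mathcal A\subset\mathcal R_+$ be compact and $\tau_0>0$. There is $\varepsilon_0>0$ such that, for all $Y,Z\in\mathcal A$ and $0<\varepsilon<\varepsilon_0$, the free solid released at the position $\exp(\varepsilon Y)$ with the velocity field $-Z$ hits $\Sigma$ before the time $\tau_0$.
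\item No free motion satisfies $q(t)\to\Id$ as $t\to+\infty$.
\end{enumerate}
\end{theorem}

In particular, collision occurs for a nonempty open set of initial data. The second assertion can fail if $\mathcal R_+=\varnothing$: Section~\ref{sec:other} contains an example of infinite time touchdown.

The Neumann problem near a point of tangency was studied by Nazarov \cite{Naz}. Nazarov, Sokolowski and Taskinen \cite{NST} characterized finite energy solvability at a rotational cusp. Cardone, Nazarov and Sokolowski \cite{CNS} obtained asymptotics in $\varepsilon$, in any dimension, near one tangency point of even order. The idea of an equation in $d-1$ variables weighted by the gap comes from the theory of thin domains and is already used in these papers. Abstract criteria for the underlying trace inequalities, in terms of capacities, can be found in \cite{Maz}.

Our approach builds no expansion. It has three ingredients.
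\begin{enumerate}
\item We compare the two variational problems directly, and show by truncation that a diverging energy concentrates on $K$. This gives the exact constant with no information on $K$ or on the profile.
\item The upper bound in \eqref{wiener} comes from a Hardy inequality for weights whose sublevel sets lie in slabs. The direction of the slab may change with the level.
\item For free motions, we use an impulse identity and a Riccati inequality. In the symmetric planar case, this mechanism is due to Coutand \cite{Cou}. We apply it to the whole cone $\mathcal R_+$, and add a compactness argument, based on Theorem~\ref{th:main}, which excludes a rebound.
\end{enumerate}
For solids that are not $C^1$, we obtain the order of the blow up but not its constant. Vorticity and gravity are not considered.

\subsection{Outline}
Section~\ref{sec:prelim} recalls two variational principles. Section~\ref{sec:wall} transfers test functions between the fluid and the wall, using coordinates built in Appendix~\ref{app:coord}. Theorem~\ref{th:main} is proved in Section~\ref{sec:conv}, and the other results in Section~\ref{sec:coll}. Section~\ref{sec:ex} gives explicit formulas, including \eqref{plane-intro}. Two lemmas are proved in Appendix~\ref{app:tech}.

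\section{Preliminary remarks on the energies}\label{sec:prelim}

From now on, $c$ and $C$ denote positive constants independent of $q$. Let $q$ be admissible, $|\xi|\leqslant1$ and $g:=\xi\cdot\nu$. Since $\dv\xi=0$, the flux of $\xi$ through each component of $\Sigma$ or $\partial S_q$ vanishes. Hence \eqref{neumann} is solvable, and for $W\in H^1(\Omega_q)$,
\begin{equation}\label{green}
\int_{\Omega_q}\nabla U\cdot\nabla W=\int_{\partial S_q}W\xi\cdot n=\int_{\Omega_q}\xi\cdot\nabla W+\int_\Sigma gW .
\end{equation}
Taking the supremum over $\|\nabla W\|_{L^2}\leqslant1$ moves the data to the wall:
\begin{equation}\label{EN}
\big|\sqrt{E(q,\xi)}-N\big|\leqslant C,\qquad N:=\sup\Big\{\int_\Sigma gW\,:\,\|\nabla W\|_{L^2(\Omega_q)}\leqslant1\Big\}.
\end{equation}
By density, we may restrict this supremum to $W\in C^1(\overline\Omega_q)$.

If $v\in V$, then $\nabla v=0$ a.e.\ outside $\omega$. By the Poincar\'e inequality on each component of $\Sigma$ and the Riesz theorem, the supremum in \eqref{reduced} is attained, and
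\begin{equation}\label{Tnorm}
\sqrt{T(q,\xi)}=\sup\Big\{\int_\Sigma gv\,:\,v\in V,\ \int_\Sigma H_q|\nabla v|^2\leqslant1\Big\}\leqslant\frac{C}{\sqrt{\min H_q}} .
\end{equation}

We next recall Kelvin's principle. Let $\mathcal U(q,\xi)$ be the set of fields $u\in L^2(\R^d)^d$ that are divergence free in $\R^d$, equal to $\xi$ in $S_q$ and zero outside $\Cav$. By \eqref{green}, one of them equals $\nabla U$ in $\Omega_q$, and the difference of any two is orthogonal to $\nabla U$. Therefore
\begin{equation}\label{kelvin}
E(q,\xi)=\min_{u\in\mathcal U(q,\xi)}\int_{\Omega_q}|u|^2 .
\end{equation}
We define $E_0(\xi)\in[0,+\infty]$ by the same formula with $q=\Id$. It is finite on a subspace of $\mathcal R$, on which it is a quadratic form.

\begin{definition}[Finite energy solution]
A finite energy solution in $\Omega_0$ is a function $U\in H^1_{\rm loc}(\Omega_0)$ with $\nabla U\in L^2(\Omega_0)$ such that $\int_{\Omega_0}\nabla U\cdot\nabla W=\int_{\partial S_0}W\xi\cdot n$ for all $W\in C^\infty_0(\R^d)$, where $n$ points into $S_0$.
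\end{definition}

Such a solution exists if and only if $E_0(\xi)<\infty$. Indeed, its gradient extends to an element of $\mathcal U(\Id,\xi)$. Conversely, if this set is nonempty, the unique minimizer $u_0$ is orthogonal to the solenoidal fields with compact support in $\Omega_0$. So $u_0=\nabla U_0$ in $\Omega_0$, and $U_0$ is a finite energy solution.

\section{From the fluid domain to the wall}\label{sec:wall}

We say that a function $f_q(x)$ has a limit \emph{at the contact} if it converges as $\dist(x,K)+|q-\Id|\to0$, with $q$ admissible. The \emph{$C^1$ case} is the case where $\partial S_0$ is $C^1$ near $K$.

\begin{lemma}\label{lem:coord}
There are a neighborhood $\omega_*$ of $K$ in $\Sigma$, a smooth field $a:\Sigma\to\R^d$ and $s_0>0$ with the following properties.
\begin{enumerate}
\item The map $\Theta(x,s):=x+sa(x)$ is a diffeomorphism from $\Sigma\times[0,s_0]$ onto a neighborhood of $\Sigma$ in $\overline\Cav$.
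\item For $x\in\omega_*$ and $q$ close or equal to $\Id$, there is $\ell_q(x)<s_0$ with $H_q\leqslant\ell_q\leqslant CH_q$, such that $\Theta(x,s)$ is outside $S_q$ for $0\leqslant s<\ell_q(x)$ and interior to $S_q$ for $\ell_q(x)<s\leqslant s_0$.
\item In the $C^1$ case, $a=\nu$, and $\ell_q/H_q\to1$ and $\nabla H_q\to0$ (where it exists) at the contact.
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{app:coord}.

\begin{prop}\label{prop:transfer}
There are a neighborhood $\omega_0\subset\omega$ of $K$ and functions $m_q:\omega\to[1,C]$, which tend to $1$ at the contact in the $C^1$ case, such that the following holds for admissible $q$ close to $\Id$.
\begin{enumerate}
\item Every $v\in V$ is the trace on $\Sigma$ of some $W\in H^1(\Omega_q)$ with
\begin{equation}\label{ext}
\int_{\Omega_q}|\nabla W|^2\leqslant\int_\omega m_qH_q|\nabla v|^2 .
\end{equation}
\item For every $W\in C^1(\overline\Omega_q)$ with $\|\nabla W\|_{L^2}\leqslant1$, there is $v\in V$ with
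\begin{equation}\label{avg}
\|v-W\|_{L^2(\Sigma)}\leqslant C,\qquad\int_\Sigma H_q|\nabla v|^2\leqslant C,\qquad\int_{\omega_0}m_q^{-1}H_q|\nabla v|^2\leqslant1 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We find one function $m_q$ for each assertion. Their maximum serves for both.

\emph{Extension.} Choose an open set $\omega'$ with $\overline\omega\subset\omega'$ and $\overline{\omega'}\subset\omega_*$. Let $G:=\Theta(\omega'\times[0,s_0[)$, and define $W(\Theta(x,s)):=v(x)$ in $G$.

The compact set $\overline\Omega_0\setminus G$ does not meet $K$. Near each of its points, $\Omega_0$ is a ball or one side of a Lipschitz graph. Hence it is a finite disjoint union of compact sets $F_j=\overline{\mathcal O_j}\setminus G$, where the $\mathcal O_j$ are chambers. Let $c_j$ be the value of $v$ on $\mathcal O_j\cap(\Sigma\setminus\omega)$, or $0$ if this set is negligible. We put $W:=c_j$ in the $r$-neighborhood of $F_j$.

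These definitions agree if $r$ is small, independently of $v$. Indeed, by Lemma~\ref{lem:coord} with $q=\Id$, a point of $F_j\cap\overline G$ has the form $\Theta(x,s)$ with $x\in\partial\omega'$, and $\Theta(x,[0,s[)$ does not meet $S_0$. Thus $x\in\mathcal O_j\setminus\overline\omega$, so $v=c_j$ near $x$. Compactness then provides $r$.

Now $W$ is defined in $\overline\Cav$ outside a compact subset of the interior of $S_0$. For $q$ close to $\Id$, this subset lies in $S_q$, so $W\in H^1(\Omega_q)$. Its trace is $v$. Its gradient is carried by the segments $\Theta(x,[0,\ell_q(x)[)$, $x\in\omega$. Changing variables gives \eqref{ext} with $m_q=C$. If $a=\nu$, then $D\Theta$ is an isometry up to $O(s)$, and we can take $m_q=(1+C\ell_q)\ell_q/H_q$.

\emph{Averaging.} Let $k:=\min(H_q,s_1)$, where $s_1>0$ is small enough for normal coordinates to be valid up to the distance $2s_1$ from $\Sigma$. Then $H_q\leqslant Ck$, $|\nabla k|\leqslant1$, and $x+s\nu(x)\in\Omega_q$ for $0<s<k(x)$. Put
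$$\widetilde W(x):=\int_0^1W\big(x+tk(x)\nu(x)\big)\dd t,\qquad J(x):=\int_0^{k(x)}|\nabla W(x+s\nu(x))|^2\dd s .$$
The chain rule and the Cauchy--Schwarz inequality give
$$k|\nabla\widetilde W|^2\leqslant(1+Ck+|\nabla k|)^2J,\qquad|\widetilde W-W|^2\leqslant kJ .$$
In normal coordinates, we also have $\int_\Sigma(1+Ck)^{-1}J\leqslant1$. Hence $\widetilde W$ satisfies \eqref{avg} with $m_q=(1+Ck+|\nabla k|)^3$, for any $\omega_0$ on which $k=H_q$.

It remains to modify $\widetilde W$ so that it belongs to $V$. Shrink $\omega_0$ and take $\chi\in C_0^\infty(\omega)$ equal to $1$ on $\omega_0$. The support of $1-\chi$ splits into finitely many compact sets $A_j$, contained in distinct chambers. Each $A_j$ is covered by a finite connected chain of balls and boundary half-balls, compactly contained in its chamber. These chains avoid $S_q$ for $q$ close to $\Id$. The Poincar\'e and trace inequalities on them give numbers $c_j$ with $\|W-c_j\|_{L^2(A_j)}\leqslant C$, and therefore $\|\widetilde W-c_j\|_{L^2(A_j)}\leqslant C$. Set $v:=\chi\widetilde W+(1-\chi)c_j$ on $A_j$ and $v:=\widetilde W$ elsewhere. Then $v\in V$, $v=\widetilde W$ on $\omega_0$, and $\nabla v=\chi\nabla\widetilde W+(\widetilde W-c_j)\nabla\chi$ on $A_j$. This proves \eqref{avg}.
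\end{proof}

\section{Comparison and convergence results}\label{sec:conv}

Consider admissible $q_k\to\Id$ and $|\xi_k|\leqslant1$ such that $T_k:=T(q_k,\xi_k)\to+\infty$. Write $H_k:=H_{q_k}$ and $g_k:=\xi_k\cdot\nu$. Dividing a maximizer of \eqref{reduced} by $\sqrt{T_k}$, we get $v_k\in V$ with
\begin{equation}\label{EL}
\int_\Sigma H_k|\nabla v_k|^2=1,\qquad\int_\Sigma H_k\nabla v_k\cdot\nabla\varphi=T_k^{-1/2}\int_\Sigma g_k\varphi\quad\forall\,\varphi\in V .
\end{equation}

\begin{lemma}[Concentration]\label{lem:conc}
For every compact set $A\subset\Sigma\setminus K$, we have $\int_AH_k|\nabla v_k|^2\to0$.
\end{lemma}

\begin{proof}
We may assume that $A$ lies in one component $\Sigma'$ of $\Sigma\setminus K$. Choose a smooth connected open set $D$, with closure in $\Sigma'$, that contains the compact sets $A$ and $\Sigma'\setminus\omega$. For large $k$, we have $c\leqslant H_k\leqslant C$ on $D$. Let $c_k$ be the value of $v_k$ on $\Sigma'\setminus\omega$ if this set has positive measure, and the mean of $v_k$ on $D$ otherwise. By the Poincar\'e inequality, $z_k:=v_k-c_k$ is bounded in $H^1(D)$.

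The bounded function $\arctan z_k$ belongs to $V$. Using it in \eqref{EL} gives
$$\int_D|\nabla\operatorname{arsinh}z_k|^2=\int_D\frac{|\nabla z_k|^2}{1+z_k^2}\leqslant CT_k^{-1/2}\to0 .$$
So every limit point of $(z_k)$ in $L^2(D)$ is constant, and it is zero by the choice of $c_k$. By Rellich's theorem, $z_k\to0$ in $L^2(D)$.

Let $\chi\in C_0^\infty(D)$ be equal to $1$ on $A$. The function $\chi^2z_k$ vanishes a.e.\ outside $\omega$, so it belongs to $V$. Using it in \eqref{EL} gives $\int\chi^2H_k|\nabla v_k|^2\leqslant C\|z_k\|_{L^2(D)}\to0$.
\end{proof}

\begin{prop}\label{prop:comp}
For admissible $q$ close to $\Id$ and $|\xi|\leqslant1$, we have $1+E(q,\xi)\asymp1+T(q,\xi)$. In the $C^1$ case, $E(q_k,\xi_k)\sim T_k$ along every sequence as above.
\end{prop}

\begin{proof}
By \eqref{Tnorm}, the estimate \eqref{ext} gives $\sqrt T\leqslant CN$, and \eqref{avg} gives $N\leqslant C+C\sqrt T$. The first claim follows from \eqref{EN}.

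In the $C^1$ case, fix $\eta>0$ and an open neighborhood $\omega_\eta\subset\omega_0$ of $K$ on which $m_{q_k}\leqslant1+\eta$ for large $k$. Let $N_k$ be the supremum in \eqref{EN}. We have $\int g_kv_k=\sqrt{T_k}$. By Lemma~\ref{lem:conc}, the extension of $v_k$ has energy at most $1+\eta+o(1)$. Hence $N_k^2\geqslant T_k/(1+\eta+o(1))$.

Conversely, let $W$ and $v$ be as in \eqref{avg}. Use \eqref{EL}, split the integral between $\omega_\eta$ and its complement, and apply Lemma~\ref{lem:conc} to the latter:
$$\int_\Sigma g_kW\leqslant C+\sqrt{T_k}\int_\Sigma H_k\nabla v_k\cdot\nabla v\leqslant C+\sqrt{T_k}\big(\sqrt{1+\eta}+o(1)\big).$$
The bound is uniform in $W$. Thus $N_k\sim\sqrt{T_k}$, and we conclude with \eqref{EN}.
\end{proof}

\begin{rem}\label{rem:weight}
In Proposition~\ref{prop:comp}, one may replace $H_q$ on $\omega$ by any weight $\widetilde H_q\asymp H_q$ such that $\widetilde H_q/H_q\to1$ at the contact. This only changes $m_q$ and the constants. For a $C^1$ solid above a flat bottom, Lemma~\ref{lem:coord} shows that the vertical gap is such a weight.
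\end{rem}

\begin{prop}\label{prop:limit}
\begin{enumerate}
\item If $q_k\to\Id$ are admissible and $\xi_k\to\xi$, then $E_0(\xi)\leqslant\liminf E(q_k,\xi_k)$.
\item Along a transversal approach, $q_\varepsilon$ is admissible for small $\varepsilon$, $H_{q_\varepsilon}\asymp H_0+\varepsilon$, and $E(q_\varepsilon,\xi)\to E_0(\xi)$ for every $\xi\in\mathcal R$. If $E_0(\xi)<\infty$, the minimizers in \eqref{kelvin} converge to $u_0$ in $L^2(\R^d)$.
\end{enumerate}
\end{prop}

\begin{proof}
The minimizers $u_k$ satisfy $\|u_k\|_{L^2(\R^d)}^2=E(q_k,\xi_k)+\int_{S_{q_k}}|\xi_k|^2$, and their weak limit points belong to $\mathcal U(\Id,\xi)$. This gives the first assertion.

Let $q_\varepsilon=\Id+\varepsilon Y+o(\varepsilon)$ with $Y\in\mathcal R_+$. The compact set $\{x\in\Sigma:Y\cdot\nu\leqslant0\}$ does not meet $S_0$. Choose $\theta\in C_0^\infty(\R^d;[0,1])$ equal to $0$ on this set and to $1$ on $S_0$. Extend $\nu$ to a smooth field with compact support, and put
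$$\Phi_\varepsilon:=\Id+\theta\,(q_\varepsilon-\Id)+\varepsilon(1-\theta)\nu .$$
Then $\Phi_\varepsilon=\Id+\varepsilon X+o(\varepsilon)$ in $C^1$, with $X\cdot\nu>0$ on $\Sigma$. So $\Phi_\varepsilon$ is a diffeomorphism of $\R^d$ that maps $\overline\Cav$ into $\{x\in\Cav:\dist(x,\Sigma)\geqslant c\varepsilon\}$. It equals $q_\varepsilon$ on $S_0$. Hence $q_\varepsilon$ is admissible and $H_{q_\varepsilon}\geqslant c\varepsilon$. Since $|H_{q_\varepsilon}-H_0|\leqslant C\varepsilon$, we get $H_{q_\varepsilon}\asymp H_0+\varepsilon$. By \eqref{Tnorm} and Proposition~\ref{prop:comp},
\begin{equation}\label{universal}
E(q_\varepsilon,\xi)\leqslant C|\xi|^2/\varepsilon\qquad\forall\,\xi\in\mathcal R .
\end{equation}

If $E_0(\xi)=\infty$, the first assertion completes the proof. Otherwise, the Piola transform $[(\det D\Phi_\varepsilon)^{-1}D\Phi_\varepsilon\,u_0]\circ\Phi_\varepsilon^{-1}$ belongs to $\mathcal U(q_\varepsilon,\xi_\varepsilon)$, where $\xi_\varepsilon:=(Dq_\varepsilon\,\xi)\circ q_\varepsilon^{-1}=\xi+O(\varepsilon)$ is a rigid field. Thus $E(q_\varepsilon,\xi_\varepsilon)\leqslant(1+C\varepsilon)E_0(\xi)$. By \eqref{universal}, $E(q_\varepsilon,\xi_\varepsilon-\xi)=O(\varepsilon)$. Since $\sqrt{E(q,\cdot)}$ is a seminorm, $\limsup E(q_\varepsilon,\xi)\leqslant E_0(\xi)$, and the energies converge. Every weak limit point of the minimizers is then the unique minimizer $u_0$. The norms converge, so the convergence is strong.
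\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $H_{q_\varepsilon}\asymp H_0+\varepsilon$, the energy $T_\varepsilon$ is comparable to the supremum \eqref{reduced} with the weight $H_0+\varepsilon$. Exchanging two suprema shows that the latter increases to $T_0$ as $\varepsilon\to0^+$. By Propositions~\ref{prop:comp} and~\ref{prop:limit}, $E_0(\xi)$ is therefore finite exactly when $T_0$ is. All the claims now follow from these propositions, from \eqref{universal} and from the end of Section~\ref{sec:prelim}.
\end{proof}

\section{Application to the collision problem}\label{sec:coll}

\subsection{Convex solids and guided motions}

We need the following Hardy inequality, proved in Appendix~\ref{app:tech}.

\begin{lemma}\label{lem:hardy}
Let $\omega\subset\R^{d-1}$ be open and bounded, and let $\rho\geqslant0$ be bounded and measurable on $\omega$. Assume that for each $s>0$, the set $\{\rho\leqslant s\}$ lies in a closed slab of width $s$. Then
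$$\int_\omega|v|\leqslant34\int_\omega\rho\,|\nabla v|\qquad\forall\,v\in H^1_0(\omega).$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:convex}]
By convexity, $S_0\subset\{x_d\geqslant0\}$. The set $K$ is open and closed in the face $S_0\cap\{x_d=0\}$, so it is the whole face. As $\partial S_0\setminus K$ is connected, there is only one chamber. The function $h(y):=\dist((y,0),S_0)$ is convex on $\R^{d-1}$. Let $A_t:=\{h\leqslant t\}$, and take $\omega=\{h<\delta\}$ with $\delta$ small. Then $V=H_0^1(\omega)+\R$, and Section~\ref{sec:conv} gives $1+E_\varepsilon\asymp1+\mathcal T_\varepsilon$, where
$$\mathcal T_\varepsilon:=\max_{v\in H^1_0(\omega)}\int_\omega\big(2v-(h+\varepsilon)|\nabla v|^2\big).$$
We shall use twice the identity, valid for $f\geqslant0$,
\begin{equation}\label{layer}
\int_\omega\frac{f}{h+\varepsilon}=\int_0^\infty\Big(\int_{\omega\cap A_t}f\Big)\frac{\dd t}{(t+\varepsilon)^2}.
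\end{equation}

\emph{Lower bound.} Let $v$ be the maximizer and $Q:=(h+\varepsilon)\nabla v$. Then $-\dv Q=1$ and $\mathcal T_\varepsilon=\int_\omega|Q|^2/(h+\varepsilon)$. Fix $0<t<\delta$, and let $r$ be the inradius of $A_t$. By John's theorem, $A_t$ lies between an ellipsoid and its dilate by $d-1$, so $r\geqslant w(A_t)/(2d-2)$. The function $\varphi:=\dist(\cdot,\R^{d-1}\setminus A_t)$ is at least $r/2$ on the copy of $A_t$ shrunk by $1/2$ about an incenter. Hence
$$2^{-d}r|A_t|\leqslant\int\varphi=\int Q\cdot\nabla\varphi\leqslant|A_t|^{1/2}\|Q\|_{L^2(A_t)} .$$
Thus $\int_{A_t}|Q|^2\geqslant cP(A_t)$, and \eqref{layer} gives
$$\mathcal T_\varepsilon\geqslant c\int_0^\delta\frac{P(A_t)}{(t+\varepsilon)^2}\dd t .$$

\emph{Upper bound.} Put $\rho(y):=w(A_{h(y)})$. The set $\{\rho\leqslant s\}$ is covered by a nested family of sets $A_t$ of width at most $s$. By compactness of the set of directions, their union lies in a slab of width $s$. Lemma~\ref{lem:hardy} and Young's inequality give $\mathcal T_\varepsilon\leqslant34^2\int_\omega\rho^2/(h+\varepsilon)$. Since $\rho\leqslant w(A_t)$ on $A_t$, the identity \eqref{layer} yields
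$$\mathcal T_\varepsilon\leqslant34^2\int_0^\delta\frac{P(A_t)}{(t+\varepsilon)^2}\dd t+C .$$

\emph{Back to the cross sections.} Clearly $\sigma_t\subset A_t$. Let $S_0$ contain the ball of center $(y_0,b)$ and radius $r_0$. Let $0<t\leqslant r_0/2$, $\lambda:=t/r_0$ and $y\in A_t$. Choose $z\in S_0$ within distance $t$ of $(y,0)$. The point $(1-\lambda)(y,0)+\lambda(y_0,b)$ is a convex combination of $z$ and of a point of the ball. Hence $(1-\lambda)A_t+\lambda y_0\subset\sigma_{\lambda b}$, and
$$P(\sigma_t)\leqslant P(A_t)\leqslant2^{d+1}P(\sigma_{bt/r_0}).$$
This proves \eqref{wiener} with $1$ added to both sides. Both sides are bounded below by positive constants: for $E_\varepsilon$, take $W=x_d$ in \eqref{green} to get $E_\varepsilon\geqslant|S_0|^2/|\Cav|$. So the $1$ can be dropped.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:guided}]
By \eqref{ode}, the travel time is a constant multiple of $\int_0^{\varepsilon^*}\sqrt{m_s+E_\varepsilon}\dd\varepsilon$. It is finite because $E_\varepsilon=O(1/\varepsilon)$. The final velocity is nonzero exactly when $E_\varepsilon$ has a finite limit. It remains to apply Theorems~\ref{th:main} and~\ref{th:convex}.
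\end{proof}

\subsection{Free motions}

A free motion is a geodesic of $M$. Unless the solid is at rest, a linear change of time makes it a \emph{unit motion}, that is, $M_q(\xi,\xi)=1$. Then $|\xi|\leqslant C$ by \eqref{metric}. We introduce the impulse and a surface energy:
$$p(t):=M_{q(t)}(\xi(t),\cdot)\in\mathcal R^*,\qquad B(t):=\int_\Sigma|\nabla U|^2,$$
where $U$ solves \eqref{neumann} with the data $(q(t),\xi(t))$.

\begin{lemma}\label{lem:impulse}
Every unit motion satisfies $|p'|\leqslant CB$ and $|p|^2\leqslant C(1+B)$. For each compact set $\mathcal A\subset\mathcal R_+$, there are a neighborhood $\mathcal N$ of $\Id$ and constants $c,C>0$ such that
\begin{equation}\label{suction}
-\langle p',Y\rangle\geqslant cB-C\qquad\text{whenever }Y\in\mathcal A\text{ and }q(t)\in\mathcal N .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:tech}. We draw two consequences.

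\smallskip\noindent\emph{(a) A priori bound.} Let $Y\in\mathcal A$ and $y:=-\langle p,Y\rangle$. While $q\in\mathcal N$, we have $y'\geqslant cy^2-C$. If $|y(t)|$ is large, this forces $y$ to blow up, forward or backward, within a time $2/(c|y(t)|)$. Hence, if the motion exists and stays in $\mathcal N$ on $[t-\tau,t+\tau]$, then $|y(t)|\leqslant C(\mathcal A,\tau)$.

\smallskip\noindent\emph{(b) Compactness.} Consider unit motions $q_k$ on $[0,\tau]$ with $\int_0^\tau B_k\leqslant C$. Then $p_k$ is bounded in $W^{1,1}(0,\tau)$. By Helly's theorem, along a subsequence, $p_k$ converges boundedly at every point to a function $p$ of bounded variation. We may also assume that $\xi_k\to\xi$ weakly-$*$ in $L^\infty$ and that $q_k\to q$ uniformly. Since $p_k\to p$ in $L^1$ and $\langle p_k,\xi_k\rangle=1$, we obtain
\begin{equation}\label{limit}
q'=\xi\circ q\quad\text{and}\quad\langle p,\xi\rangle=1\qquad\text{a.e.\ in }]0,\tau[ .
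\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:free}]
We begin with the second assertion. Suppose that a unit motion tends to $\Id$ as $t\to+\infty$, and fix $Y\in\mathcal R_+$. By (a), $\langle p,Y\rangle$ is bounded for large $t$. By \eqref{suction}, so is $\int_t^{t+1}B$. Apply (b) to the motions $q(k+\cdot)$. Their limit is constant, so $\xi=0$. This contradicts \eqref{limit}.

Suppose now that the first assertion fails. There are $\varepsilon_k\to0$, and $Y_k\to Y$, $Z_k\to Z$ in $\mathcal A$, such that the motion $q_k$ starting from $\exp(\varepsilon_kY_k)$ with velocity $-Z_k$ exists on $[0,\tau_0[$. The positions $q_k(0)$ form a transversal approach. The kinetic energies are bounded below. After rescaling time, we thus have unit motions which exist and stay in $\mathcal N$ on a fixed interval $[0,2\tau]$, with $\xi_k(0)=-\lambda_kZ_k$ and $\lambda_k>0$.

The function $y_k:=-\langle p_k,Z_k\rangle$ satisfies $y_k(0)=1/\lambda_k>0$, and $y_k(\tau)\leqslant C$ by (a). Integrating \eqref{suction} gives $\int_0^\tau B_k\leqslant C$, so (b) applies, with $q(0)=\Id$. The limit impulse may jump at $t=0$. Put $p_0:=p(0)$ and $p_+:=p(0^+)$. Let $\zeta$ be a limit point of $\frac1t\int_0^t\xi$ as $t\to0^+$. We establish four properties of $\zeta$.
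\begin{enumerate}
\item \emph{$\langle p_+,\zeta\rangle=1$.} This follows by averaging \eqref{limit} over $]0,t[$.
\item \emph{$\zeta\cdot\nu\geqslant0$ on $K$.} Indeed, for $x\in K$, the point $q(t)x=x+(\int_0^t\xi)(x)+O(t^2)$ belongs to $\overline\Cav$.
\item \emph{$\langle p_0,\zeta\rangle\geqslant1$.} Fix $X\in\mathcal R_+$ and apply \eqref{suction} to the compact set $\{X\}$. For small $t$ and large $k$, it gives $\langle p_k(t),X\rangle\leqslant\langle p_k(0),X\rangle+C_Xt$. Hence $\langle p_+,X\rangle\leqslant\langle p_0,X\rangle$. Take $X=\zeta+\eta Z$ and let $\eta\to0^+$.
\item \emph{$M_0(\zeta)\leqslant1$, where $M_0(\zeta):=\int_{S_0}\varrho|\zeta|^2+E_0(\zeta)$.} The set $\mathcal B:=\{M_0\leqslant1\}$ is compact and convex. Fix $\eta>0$. By the first part of Proposition~\ref{prop:limit}, all unit velocities at positions close enough to $\Id$ lie within distance $\eta$ of $\mathcal B$. This applies to $\xi_k(t)$ for small $t$ and large $k$. By convexity it applies to their time averages, and hence to $\zeta$.
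\end{enumerate}
By the second part of Proposition~\ref{prop:limit},
\begin{align*}
M_{q_k(0)}\big(\xi_k(0)-\zeta,\xi_k(0)-\zeta\big)&=1-2\langle p_k(0),\zeta\rangle+M_{q_k(0)}(\zeta,\zeta)\\
&\longrightarrow1-2\langle p_0,\zeta\rangle+M_0(\zeta)\leqslant0 .
\end{align*}
The forms $M_q$ are uniformly positive definite, so $-\lambda_kZ_k\to\zeta$. Hence $\zeta=-\lambda Z$ with $\lambda\geqslant0$. Since $Z\cdot\nu>0$ on $K$, the second property forces $\zeta=0$. This contradicts the first.
\end{proof}

\section{Some explicit cases}\label{sec:ex}

In this section, $I_j:=\int_0^\infty\frac{s^{j-1}}{1+s^m}\dd s=\frac{\pi/m}{\sin(j\pi/m)}$ for $0<j<m$.

\subsection{The planar case}

\begin{prop}\label{prop:plane}
Let $d=2$ and let $\Cav$ be simply connected. Let $\psi$ be a primitive of $\xi\cdot\nu$ along $\Sigma$, with $|\xi|\leqslant1$. In Proposition~\ref{prop:comp}, one may replace $T(q,\xi)$ by
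$$\min_{c\in\R}\int_\Sigma\frac{(\psi-c)^2}{H_q}\dd s .$$
\end{prop}

\begin{proof}
Two points of $K$ can be joined by a simple arc through the interior of $S_0$, and this arc separates $\overline\Cav$. So distinct components of $\Sigma\setminus K$ lie in distinct chambers. Let $\omega$ be the set of points at arc distance less than $\delta$ from $K$. Each chamber meets $\Sigma\setminus\omega$ in at most one arc. Hence, for $v\in V$, the derivative $v'$ ranges over the functions of $L^2(\omega)$ with zero integral. Integrating by parts,
$$T(q,\xi)=\max_{v\in V}\int_\omega\big(-2\psi v'-H_q|v'|^2\big)=\min_{c\in\R}\int_\omega\frac{(\psi-c)^2}{H_q}.$$
The optimal $c$ lies in the range of $\psi$, so replacing $\omega$ by $\Sigma$ changes the minimum by $O(1)$.
\end{proof}

For $\xi=e_2$ we have $\psi=\pm x_1$, which gives \eqref{plane-intro}. Here are two applications to a vertical translation above a flat bottom. Both use Remark~\ref{rem:weight}.

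\smallskip\noindent\textbf{A nonsymmetric cusp.} Let $K=\{0\}$, with a $C^1$ profile equivalent to $|x_1/l_\pm|^m$ as $x_1\to0^\pm$, where $l_\pm>0$ and $m>3$. For $j=1,2,3$, the integral of $x_1^{j-1}/(|x_1/l_\pm|^m+\varepsilon)$ over $\omega$ is $\varepsilon^{j/m-1}(l_+^j-(-l_-)^j)I_j+O(1)$. Therefore
$$E_\varepsilon\sim\Big[(l_+^3+l_-^3)I_3-\frac{(l_+^2-l_-^2)^2}{l_++l_-}\,\frac{I_2^2}{I_1}\Big]\varepsilon^{\frac3m-1}.$$

\smallskip\noindent\textbf{Several contact points.} If $z\in K$, then $H_{q_\varepsilon}(x)\leqslant|x-z|+\varepsilon$, so the integral of $1/H_{q_\varepsilon}$ over any neighborhood of $z$ tends to $+\infty$. No constant $c$ is close to two distinct abscissas. Hence \emph{a Lipschitz solid with at least two contact points always lands smoothly}. This decides the case of a solid with a concave bottom, which was left open in the last section of \cite{MR}.

Suppose that the solid is $C^1$ and that $K=\{z_1,z_2\}$, with profiles equivalent to $\kappa_i|x-z_i|^2$. The measures $\sqrt\varepsilon\dd s/H_{q_\varepsilon}$ converge to $\sum_i\pi\kappa_i^{-1/2}\delta_{z_i}$, and so
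$$E_\varepsilon\sim\frac{\pi|z_1-z_2|^2}{(\sqrt{\kappa_1}+\sqrt{\kappa_2})\sqrt\varepsilon}.$$

\subsection{Further examples}\label{sec:other}

In the first two examples, the bottom is flat, $K=\{0\}$, the solid is locally $\{x_d\geqslant f(y)\}$, and it translates vertically.

\smallskip\noindent\textbf{Ellipsoidal profiles.} Let $f$ be $C^1$ with $f(y)\sim F(Ay\cdot y)$ as $y\to0$. Here $A$ is symmetric positive definite, and $F$ is continuous and positive away from $0$. Take $\omega=\{Ay\cdot y<\delta\}$ and the weight $\widetilde H=F(Ay\cdot y)+\varepsilon$. The reduced problem is solved by the function of $Ay\cdot y$ such that $\widetilde H\nabla v=-Ay/\operatorname{tr}A$. Hence
$$E_\varepsilon\sim\frac1{(\operatorname{tr}A)^2}\int_\omega\frac{|Ay|^2}{F(Ay\cdot y)+\varepsilon}\dd y$$
if this integral is unbounded, and $E_\varepsilon$ converges otherwise. For $f\sim\kappa|y|^m$, there is thus a real shock if and only if $m<d+1$. With $\beta$ the volume of the unit ball of $\R^{d-1}$,
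$$E_\varepsilon\sim\begin{cases}\dfrac{\beta}{(d^2-1)\kappa}\,|\ln\varepsilon|&\text{if }m=d+1,\\[3mm]
\dfrac{\beta I_{d+1}}{d-1}\,\kappa^{-\frac{d+1}m}\varepsilon^{\frac{d+1}m-1}&\text{if }m>d+1.\end{cases}$$
For $d=2$ and $m=1+\alpha$, this is Theorem~1 of \cite{MR}. The constants there are half as large, because the energy is computed on half of the domain.

\smallskip\noindent\textbf{Anisotropic profiles.} Let $S_0$ be convex, with $f(y)\asymp\sum_i|y_i|^{m_i}$ and $1\leqslant m_1\leqslant\dots\leqslant m_{d-1}$. For small $t$, we have $P(\sigma_t)\asymp t^\theta$ with $\theta:=2/m_1+\sum_i1/m_i$. By Theorem~\ref{th:convex}, $E_\varepsilon$ is of order $1$, $|\ln\varepsilon|$ or $\varepsilon^{\theta-1}$ according as $\theta>1$, $\theta=1$ or $\theta<1$. In dimension three, there is a real shock if and only if
$$\frac3{m_1}+\frac1{m_2}>1 .$$

\smallskip\noindent\textbf{An infinite time touchdown.} Let $S_0$ be the homogeneous unit disk. Let $\Cav$ be symmetric about the vertical axis and given by $|x_1|<1+x_2^4$ for $|x_2|<2$. Then $K=\{(\pm1,0)\}$ and $\mathcal R_+=\varnothing$, but $S_0+\varepsilon e_2\subset\Cav$ for $0<\varepsilon<1$. Let $W$ be the function $(x_2-\varepsilon)/\varepsilon^2$ truncated at $\pm1$. Where $\nabla W\neq0$, the two gaps have width $O(\varepsilon^4)$, so the energy of $W$ in the fluid is $O(\varepsilon^2)$. The integral of $Wn_2$ over the boundary of the disk tends to $-4$. By \eqref{green}, $E_\varepsilon\geqslant c\varepsilon^{-2}$. A free disk launched downward along the axis, without spin, obeys \eqref{ode} by symmetry. Hence $\varepsilon(t)$ decreases to $0$ with $|\varepsilon'|\leqslant C\varepsilon$, and the wall is reached only as $t\to+\infty$.

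\appendix
\section{Construction of the coordinates near the contact set}\label{app:coord}

\begin{proof}[Proof of Lemma~\ref{lem:coord}]
Near each $z\in K$, the solid is the epigraph of a Lipschitz function in the direction of a unit vector $a_z$. So there are a ball $B_z$ centered at $z$ and $\gamma_z\in\,]0,1[$ such that $y+sb\in S_0$ whenever $y\in S_0\cap B_z$, $|b-a_z|\leqslant\gamma_z$ and $s\geqslant0$ is small. Taking $y=z$ and using $S_0\subset\overline\Cav$ gives $a_z\cdot\nu(z)\geqslant\gamma_z$. We shrink $B_z$ so that $a_z\cdot\nu>0$ on $\Sigma\cap B_z$.

Cover $K$ by finitely many of the concentric balls of half the radius. Take smooth functions $\theta_z\geqslant0$ supported in them, with sum at most $1$ and equal to $1$ on a neighborhood $\omega_*$ of $K$. Put
$$a:=\sum\theta_za_z+\Big(1-\sum\theta_z\Big)\nu .$$
Then $|a|\leqslant1$ and $a\cdot\nu>0$, which gives the first assertion for small $s_0$.

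Let $2\gamma:=\min\gamma_z$, $x\in\omega_*$ and $|b|\leqslant2\gamma$. The translation by $s(a(x)+b)$ is the composition of the translations by $s\theta_z(x)(a_z+b)$. For small $s$, each of them keeps in $S_0$ the points of $S_0$ close to $x$. The margin between $2\gamma$ and $\gamma$ absorbs a small rotation. After reducing $s_0$, we thus have, for $q$ close to $\Id$,
\begin{equation}\label{cone}
B\big(y+sa(x),\gamma s\big)\subset S_q\quad\text{if }x\in\omega_*,\ y\in S_q,\ |y-x|\leqslant s_0,\ 0<s\leqslant s_0 .
\end{equation}
Shrink $\omega_*$ and the neighborhood of $\Id$ so that $H_q<\gamma s_0$ on $\omega_*$. Take for $y$ a point of $S_q$ nearest to $x$. Then \eqref{cone} shows that $\Theta(x,s)\in S_q$ if $H_q(x)/\gamma<s\leqslant s_0$. Let $\ell_q(x)$ be the least $s\geqslant0$ with $\Theta(x,s)\in S_q$. We have $H_q\leqslant\ell_q\leqslant H_q/\gamma$. Applying \eqref{cone} with $y=\Theta(x,\ell_q(x))$ completes the second assertion.

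In the $C^1$ case, the inclusion $S_0\subset\overline\Cav$ forces the inner normal of $S_0$ at $z\in K$ to be $\nu(z)$. In this direction, $S_0$ is locally an epigraph with an arbitrarily small Lipschitz constant. So \eqref{cone} holds with $a=\nu$ and any given $\gamma<1$, provided that $\omega_*$, $s_0$ and $|q-\Id|$ are small enough. We fix $\omega_*$ and $s_0$ using $\gamma=1/2$. Letting $\gamma\to1$ shows that $\ell_q/H_q\to1$ at the contact.

Finally, let $y\in S_q$ be nearest to $x$. We have $H_q\leqslant|\cdot-y|$, with equality at $x$. Hence $\nabla H_q(x)$, when it exists, is the tangential part of $(x-y)/|x-y|$. This vector is the outer normal of $S_q$ at $y$, and it tends to $-\nu(z)$ as $x\to z\in K$ and $q\to\Id$. So $\nabla H_q\to0$ at the contact.
\end{proof}

\section{Proofs of two technical lemmas}\label{app:tech}

\begin{proof}[Proof of Lemma~\ref{lem:hardy}]
Let $R>0$ bound $\rho$, and put $s_k:=2^{-k}R$ for $k\geqslant0$. By assumption, there are affine functions $b_k$ with $|\nabla b_k|=1/s_k$ and $|b_k|\leqslant1/2$ on $\{\rho\leqslant s_k\}$. In particular, $|b_0|\leqslant1/2$ on $\omega$. The measure of $\omega\cap\{|b_k|\leqslant1\}$ tends to $0$. Hence the sets
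$$Z_k:=\{|b_k|\leqslant1<|b_{k+1}|\}$$
cover almost all of $\omega$. Define the convex functions
$$\phi_k:=s_k^2\max\Big\{\sqrt{1+b_k^2}+\sqrt{1+b_{k+1}^2},\ \frac73\Big\}.$$
They satisfy $|\nabla\phi_k|\leqslant3s_k$, and $\Delta\phi_k$ is a nonnegative measure. Since $\sqrt5<7/3$, the function $\phi_k$ is constant near the set $\{\rho\leqslant s_{k+1}\}$. Since $1+\sqrt2>7/3$, the maximum is given by its first argument near $Z_k$, and so
$$\Delta\phi_k\geqslant(1+b_k^2)^{-3/2}\geqslant2^{-3/2}\quad\text{on }Z_k .$$
For $v\in C_0^\infty(\omega)$, it follows that
$$2^{-3/2}\int_{Z_k}|v|\leqslant\int|v|\dd(\Delta\phi_k)=-\int\nabla|v|\cdot\nabla\phi_k\leqslant3s_k\int_{\{2\rho>s_k\}}|\nabla v| .$$
The sum of those $s_k$ which are less than $2\rho$ is at most $4\rho$. Summing over $k$ gives the inequality with the constant $12\cdot2^{3/2}<34$. It extends to $H_0^1(\omega)$ by density.
\end{proof}

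\begin{proof}[Proof of Lemma~\ref{lem:impulse}]
The form $M_q$ depends smoothly on the admissible position $q$. To see this, pull \eqref{green} back to a fixed domain by diffeomorphisms that are rigid near the solid and equal to the identity near $\Sigma$.

We first show that
\begin{equation}\label{impulse}
\langle p',Y\rangle=-\frac12\int_\Sigma|\nabla U|^2\,Y\cdot\nu\qquad\forall\,Y\in\mathcal R .
\end{equation}
By the Euler--Lagrange equations, $\langle p',Y\rangle$ is the derivative at $s=0$ of the kinetic energy of the motion $t\mapsto\exp(sY)q(t)$. By Euclidean invariance, this is the kinetic energy of the original motion in the cavity $\exp(-sY)\Cav$. Only the fluid part depends on $s$. Twice this part is
$$\max_W\Big\{2\int_{\partial S_q}W\xi\cdot n-\int_{\exp(-sY)\Cav\setminus S_q}|\nabla W|^2\Big\}.$$
Pull this problem back by the flow of a smooth field $X$ equal to $-Y$ near $\Sigma$ and to $0$ near $S_q$. The derivative of the maximum at $s=0$ is
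$$-\int_{\Omega_q}\big(|\nabla U|^2\dv X-2DX\,\nabla U\cdot\nabla U\big)=-\int_{\Omega_q}\dv\big(|\nabla U|^2X-2(X\cdot\nabla U)\nabla U\big).$$
The function $U$ is smooth up to $\Sigma$, where $\partial_nU=0$ and $X\cdot n=Y\cdot\nu$. This proves \eqref{impulse}, and therefore $|p'|\leqslant CB$.

Next, apply \eqref{green} to the potential of $Y$, with the test function $U$:
$$\langle p,Y\rangle=\int_{S_q}(\varrho\circ q^{-1})\,\xi\cdot Y+\int_{\Omega_q}Y\cdot\nabla U+\int_\Sigma U\,Y\cdot\nu .$$
For a unit motion and $|Y|\leqslant1$, the first two terms are bounded. Since $Y\cdot\nu$ has zero mean on each component of $\Sigma$, the Poincar\'e inequality bounds the third by $C\sqrt B$. Thus $|p|^2\leqslant C(1+B)$.

Finally, there is an open neighborhood $\omega_1$ of $K$ in $\Sigma$ on which $Y\cdot\nu\geqslant c$ for all $Y\in\mathcal A$. For $q$ in a small neighborhood $\mathcal N$ of $\Id$, the distance from $\Sigma\setminus\omega_1$ to $S_q$ is bounded below. Local regularity for the homogeneous Neumann condition then gives
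$$\int_{\Sigma\setminus\omega_1}|\nabla U|^2\leqslant C\int_{\Omega_q}|\nabla U|^2\leqslant C .$$
Together with \eqref{impulse}, this proves \eqref{suction}.
\end{proof}

\end{document}
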